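\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\torus}{\mathbb{T}^n}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bFi}{\boldsymbol{\Phi}}
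\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\encon}{L^2_{\mathcal{F}}}
\newcommand{\ess}[1]{\|#1\|_{\mathrm{ess}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Unstable eigenvalues in the inviscid limit]{Unstable eigenvalues of the Navier--Stokes operator in the inviscid limit: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shvydkoy and Friedlander proved that the eigenvalues of an advective operator on the torus which lie beyond its essential spectrum persist, with their multiplicities and spectral projections, when a small viscosity $\e$ is added. The linearized Euler operator is the main example. We derive their theorem from the inequality $\|\bG^\e_tf\|\le e^{\e C_t}\|\bG^0_tf\|$ between the viscous and inviscid evolutions. The inequality follows from one commutator bound and one integration by parts. The projections are shown to converge in operator norm.
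\end{abstract}

\maketitle

\section{Introduction}

An incompressible fluid of viscosity $\e$ filling the torus $\torus$ obeys the Navier--Stokes equations
\begin{equation}\label{NSE}
 \p_tU+(U\cdot\nabla)U+\nabla P=\e\Delta U+F_\e,\qquad \nabla\cdot U=0 .
\end{equation}
Small disturbances $v$ of a smooth steady solution $u$ are governed by
\begin{equation}\label{LNSE}
 \p_tv=-(u\cdot\nabla)v-(v\cdot\nabla)u-\nabla p+\e\Delta v,\qquad \nabla\cdot v=0 .
\end{equation}
At $\e=0$ these are the Euler equations and their linearization. One would like to know whether a growing mode of the ideal fluid survives when $\e$ is small and positive. Regular perturbation theory does not answer this, because the small parameter multiplies the highest derivative.

The inviscid evolution has essential spectrum. Vishik \cite{V96} expressed its radius through a Lyapunov exponent $\mu$, and Shvydkoy \cite{Shv} extended the formula to general advective equations. Building on an argument of Lyashenko and Friedlander \cite{LF}, Shvydkoy and Friedlander \cite{SF} proved that every inviscid eigenvalue with real part greater than $\mu$ persists. Their proof constructs a pseudodifferential approximation of the viscous semigroup, with remainders controlled uniformly in $\e$. It then uses the sharp G{\aa}rding inequality to reduce the eigenvalue problem to a finite determinant.

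Shorter arguments are known when the operator is a compact perturbation of one that can be controlled by the ordinary energy estimate; see Albritton, Bru\'e and Colombo \cite{ABC} and, in two dimensions, He, Huang and Yang \cite[Appendix B]{HHY}. For a general flow that estimate does not reach the threshold $\mu$. A related theorem on viscous limits of Pollicott--Ruelle resonances was proved microlocally by Dyatlov and Zworski \cite{DZ}.

The purpose of this paper is to prove the full theorem of \cite{SF} without approximating the viscous semigroup $\bG^\e_t$. We only compare its size with that of the inviscid group $\bG^0_t$. In Section~\ref{S:dom} we show that
\begin{equation}\label{intro}
 \|\bG^\e_tf\|\le e^{\e C_t}\,\|\bG^0_tf\|\qquad\text{for every } f\in L^2 .
\end{equation}
The same $f$ appears on both sides. So what is known about the inviscid growth of weakly null sequences carries over to the viscous equation, and in Section~\ref{S:proof} the theorem follows by weak compactness. Neither section uses symbolic calculus. They rest on two known facts that do not involve viscosity, a commutator bound and Vishik's formula. Both are proved in the appendix.

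We have not found \eqref{intro} in the literature, but it has antecedents. Vishik and Friedlander \cite{VF} showed that instability in the limit of vanishing viscosity requires inviscid instability, which is a comparison of the same kind for growth rates. Conjugation by the inviscid evolution is a form of the usual passage to Lagrangian coordinates, and Lemma~\ref{L:conj} is an elementary case of Egorov's theorem. The use of weakly null sequences to prove stability of eigenvalues follows Vock and Hunziker \cite{VH}. A bound on the essential part that is uniform in the perturbation also underlies the theorem of Keller and Liverani \cite{KL}. No result of these three papers is needed below.

\section{Formulation of the result}\label{S:form}

The setting is that of \cite{SF}. Let $u$ be a smooth real divergence-free field on $\torus$, and let $L^2=L^2(\torus;\C^d)$. For $\e\ge0$ put
\begin{equation}\label{L}
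 \bL^\e=-\bX+\bA+\e\Delta,\qquad \bX=u\cdot\nabla,
\end{equation}
where
\begin{equation}\label{A}
 \bA f(x)=\sum_{k\in\Z^n}e^{ik\cdot x}\,\ba(x,k)\hat f(k).
\end{equation}
A matrix symbol belongs to $\mathcal S^m$ if it is smooth for $\xi\ne0$ and its derivatives $\p_x^\alpha\p_\xi^\beta$ are $O(|\xi|^{m-|\beta|})$ for $|\xi|\ge1$. We assume that $\ba=\ba_0+\ba_1$, where the principal symbol $\ba_0\in\mathcal S^0$ is homogeneous of degree $0$ in $\xi$ and $\ba_1\in\mathcal S^{-1}$. The coefficient $\ba(\cdot,0)$ may be any smooth matrix function.

We use the following standard facts freely. If $\f_t$ is the flow of $u$, then $\bFi_tf=f\circ\f_{-t}$ is a unitary group. Its generator is $-\bX$, with domain $\{f\in L^2:\bX f\in L^2\}$. The operator $\bA$ is bounded on every Sobolev space. On each of these spaces $\bL^\e$ generates a $C_0$-semigroup $\bG^\e_t$, and $\bG^0_t$ is a group. Smooth data therefore give smooth solutions, which justifies the differentiations in time below. The energy estimate gives
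\begin{equation}\label{energy}
 \|\bG^\e_t\|\le e^{|t|\,\|\bA\|},
\end{equation}
where $t\ge0$ unless $\e=0$. For $\e>0$ the operator $\bL^\e$ has domain $H^2$ and compact resolvent.

Constraints are described by a smooth $0$-homogeneous bundle $\mathcal F$ of subspaces $F(\xi)\subset\C^d$, $\xi\ne0$, together with a subspace $F(0)$. Let $\bp(\xi)$ be the orthogonal projection onto $F(\xi)$. We assume that all the semigroups $\bG^\e_t$ preserve the space
\[
 \encon=\{f\in L^2:\hat f(k)\in F(k)\text{ for all }k\in\Z^n\}.
\]
All spectra refer to this space.

Let $\chi_t(x,\xi)=(\f_t(x),\p\f_t(x)^{-\top}\xi)$, and let $\bB_t(x,\xi)$ solve the amplitude equation
\begin{equation}\label{b}
 \p_t\bB_t=(\ba_0\circ\chi_t)\,\bB_t,\qquad \bB_0=\mathbf{id}.
\end{equation}
Its maximal Lyapunov exponent over $\mathcal F$ is
\[
 \mu=\lim_{t\to\infty}\frac1t\log\sup_{x,\,\xi\ne0}\|\bB_t(x,\xi)\bp(\xi)\| .
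\]
Write $\ess{\bT}$ for the distance from $\bT$ to the compact operators. Vishik's formula \cite{V96}, \cite[Theorem 4.1]{Shv} says that, on $\encon$,
\begin{equation}\label{vishik}
 \lim_{t\to\infty}\frac1t\log\ess{\bG^0_t}=\mu ;
\end{equation}
see Proposition~\ref{P:vishik} for a proof.

Set $\sigma^+_\mu(\bL)=\{z\in\sigma(\bL):\re z>\mu\}$. For any $C_0$-semigroup, the spectrum of the generator to the right of the limit in \eqref{vishik} consists of isolated eigenvalues whose Riesz projections have finite rank \cite[Corollary IV.2.11]{EN}. This applies to $\sigma^+_\mu(\bL^0)$. We write $\bP^\e_\lambda$ for the Riesz projection of $\bL^\e$ at $\lambda$, and $m_a(\lambda,\bL^\e)$ for its rank.

\begin{theorem}[Shvydkoy--Friedlander]\label{main}
Let $\lambda\in\sigma^+_\mu(\bL^0)$. Let $r>0$ be so small that the disc $|z-\lambda|\le r$ lies in $\{\re z>\mu\}$ and meets $\sigma(\bL^0)$ only at $\lambda$. Then:
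\begin{enumerate}
\item[(i)] $\sigma^+_\mu(\bL^\e)$ is nonempty for all sufficiently small $\e\ge0$;
\item[(ii)] for all sufficiently small $\e\ge0$,
\[
 \sum_{\lambda'\in\sigma(\bL^\e),\ |\lambda'-\lambda|<r}m_a(\lambda',\bL^\e)=m_a(\lambda,\bL^0);
\]
\item[(iii)] in operator norm,
\[
 \lim_{\e\to0}\ \sum_{\lambda'\in\sigma(\bL^\e),\ |\lambda'-\lambda|<r}\bP^\e_{\lambda'}=\bP^0_\lambda .
\]
\end{enumerate}
\end{theorem}

The argument in \cite{SF} obtains the limit in (iii) in the strong operator topology. With convergence in norm, (ii) and (i) follow at once, because two projections at distance less than $1$ have equal rank. It remains to prove (iii).

\section{Domination by the inviscid evolution}\label{S:dom}

Constraints play no role in this section. We work on the whole of $L^2$ and abbreviate $\bG^0_t$ to $\bG_t$.

\begin{theorem}\label{T:dom}
For each $t\ge0$ there is a constant $C_t$ such that
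\[
 \|\bG^\e_tf\|\le e^{\e C_t}\,\|\bG_tf\|\qquad\text{for all }\e\ge0,\ f\in L^2 .
\]
\end{theorem}

The reason is that a derivative, conjugated by the inviscid group, stays skew-symmetric up to a bounded error. All we need to know about $\bA$, besides boundedness, is that
\begin{equation}\label{comm}
 \|[\bA,v\cdot\nabla]\|\le C\|v\|_{C^{n+2}}
\end{equation}
for smooth vector fields $v$ (Lemma~\ref{L:comm}).

\begin{lemma}\label{L:conj}
Let $v$ be a smooth real divergence-free field, and let $0\le\tau\le t$. On smooth functions,
\[
 \bG_\tau(v\cdot\nabla)\bG_{-\tau}=\bY_\tau+\bE_\tau,
\]
where $\bY_\tau$ is skew-symmetric and $\|\bE_\tau\|\le c_t\|v\|_{C^{n+2}}$.
\end{lemma}

\begin{proof}
Put $\bY_s=\bFi_s(v\cdot\nabla)\bFi_{-s}$. This operator is skew-symmetric because $\bFi_s$ is unitary, and it satisfies $\frac{d}{ds}\bY_s=-[\bX,\bY_s]$. By the chain rule $\bY_s=v_s\cdot\nabla$, with $v_s=(\p\f_s\,v)\circ\f_{-s}$. Since $\bL^0+\bX=\bA$,
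\[
 \frac{d}{ds}\,\bG_{\tau-s}\bY_s\bG_{s-\tau}
 =-\bG_{\tau-s}\,[\bA,\bY_s]\,\bG_{s-\tau}.
\]
Integration over $0\le s\le\tau$ gives the decomposition, with
\[
 \bE_\tau=\int_0^\tau\bG_{\tau-s}\,[\bA,v_s\cdot\nabla]\,\bG_{s-\tau}\,ds .
\]
The bound follows from \eqref{energy} and \eqref{comm}, since $\|v_s\|_{C^{n+2}}$ is at most a constant times $\|v\|_{C^{n+2}}$, uniformly for $0\le s\le t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dom}]
By density we may take $f$ smooth. The path
\[
 w(s)=\bG_{t-s}\bG^\e_sf,\qquad 0\le s\le t,
\]
joins $\bG_tf$ to $\bG^\e_tf$ and satisfies
\begin{equation}\label{w}
 w'=\bG_{t-s}(\bL^\e-\bL^0)\bG_{s-t}\,w=\e\sum_{j=1}^n\bD_j^2\,w,
\end{equation}
where $\bD_j=\bG_{t-s}\,\p_j\,\bG_{s-t}$. By Lemma~\ref{L:conj}, each $\bD=\bD_j$ has the form $\bY+\bE$, with $\bY$ skew-symmetric and $\|\bE\|\le c_t$. Its formal adjoint is thus $-\bD+\bE+\bE^*$, and
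\begin{align*}
 \re(\bD^2w,w)&=-\|\bD w\|^2+\re\big(\bD w,(\bE+\bE^*)w\big)\\
 &\le-\|\bD w\|^2+2c_t\|\bD w\|\,\|w\|\ \le\ c_t^2\|w\|^2 .
\end{align*}
Hence $\frac{d}{ds}\|w\|^2\le2\e nc_t^2\|w\|^2$, and the theorem holds with $C_t=ntc_t^2$.
\end{proof}

\section{Proof of the main theorem}\label{S:proof}

From now on all operators act on $\encon$. Fix $\omega>\mu$ and put
\[
 \kappa(t)=e^{-\omega t}\ess{\bG^0_t}.
\]
By \eqref{vishik}, $\kappa(t)\to0$ as $t\to\infty$. Compact operators send weakly null sequences to null sequences. Theorem~\ref{T:dom} therefore shows that, if $\e_k\to0$ and $f_k\rightharpoonup0$, then for each $t\ge0$
\begin{equation}\label{null}
 \limsup_{k\to\infty}\,e^{-\omega t}\|\bG^{\e_k}_tf_k\|\le\kappa(t)\,\sup_k\|f_k\| .
\end{equation}
As in \cite{SF}, we pass from the semigroup to its generator through the standard identity
\begin{equation}\label{ftc}
 f=e^{-zt}\bG^\e_tf+\int_0^te^{-zs}\bG^\e_s(z-\bL^\e)f\,ds,\qquad f\in D(\bL^\e),
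\end{equation}
which is obtained by differentiating $e^{-zs}\bG^\e_sf$. Write $\bR^\e(z)=(z-\bL^\e)^{-1}$.

\begin{lemma}\label{L:res}
Let $Z$ be a closed subset of $\{\re z\ge\omega\}$ disjoint from $\sigma(\bL^0)$. There is a constant $M$ such that, for all small $\e>0$ and all $z\in Z$, the resolvent $\bR^\e(z)$ exists and $\|\bR^\e(z)\|\le M$. Moreover, $\bR^\e(z)\to\bR^0(z)$ strongly as $\e\to0$, for each $z\in Z$.
\end{lemma}

\begin{proof}
For $\e>0$ the spectrum of $\bL^\e$ consists of eigenvalues. So the first claim reduces to the estimate $\|f\|\le M\|(z-\bL^\e)f\|$. If this fails, there are $\e_k\to0$, $z_k\in Z$ and unit vectors $f_k\in D(\bL^{\e_k})$ such that
\[
 g_k=(z_k-\bL^{\e_k})f_k\to0 .
\]
Along a subsequence, $f_k\rightharpoonup f$, and either $z_k\to z\in Z$ or $|z_k|\to\infty$. Then $z_kf_k=\bL^{\e_k}f_k+g_k\to\bL^0f$ in the sense of distributions. If $|z_k|\to\infty$, division by $z_k$ gives $f=0$. If $z_k\to z$, then $\bL^0f=zf$, so $f\in D(\bL^0)$, and $f=0$ because $z\notin\sigma(\bL^0)$.

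Now apply \eqref{ftc} to $f_k$. By \eqref{energy} the integral tends to zero, so \eqref{null} gives $1\le\kappa(t)$ for every $t$. This is false for large $t$, and the first claim is proved.

The smooth functions in $\encon$ are dense and invariant under $\bG^0_t$, so they form a core for $\bL^0$. The vectors $g=(z-\bL^0)f$ with $f\in\encon$ smooth are therefore dense. For such a vector,
\[
 \bR^\e(z)g-\bR^0(z)g=\bR^\e(z)(\bL^\e-\bL^0)f=\e\,\bR^\e(z)\Delta f\to0 .
\]
The uniform bound extends the convergence to all $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\omega=\re\lambda-r$, and apply Lemma~\ref{L:res} to the circle $\Gamma=\{|z-\lambda|=r\}$. For small $\e$, the sum in (iii) equals
\[
 \bP^\e=\frac1{2\pi i}\int_\Gamma\bR^\e(z)\,dz ,
\]
and $\bP^\e\to\bP^0=\bP^0_\lambda$ strongly, by dominated convergence. Setting $f=\bR^\e(z)h$ in \eqref{ftc} gives
\[
 \bR^\e(z)h=e^{-zt}\bR^\e(z)\bG^\e_th+\int_0^te^{-zs}\bG^\e_sh\,ds .
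\]
The last term is entire in $z$, so its integral over $\Gamma$ vanishes. Hence
\begin{equation}\label{proj}
 \|\bP^\e h\|\le rM\,e^{-\omega t}\|\bG^\e_th\|\qquad\text{for all }t\ge0 .
\end{equation}

Suppose that (iii) fails. Then there are $\e_k\to0$ and unit vectors $f_k$ such that $\|(\bP^{\e_k}-\bP^0)f_k\|$ stays bounded away from zero. Passing to a subsequence, write $f_k=f+h_k$, with $h_k\rightharpoonup0$ and $\|h_k\|\le2$. Strong convergence gives $(\bP^{\e_k}-\bP^0)f\to0$. Since $\bP^0$ has finite rank, $\bP^0h_k\to0$. Finally, \eqref{proj} and \eqref{null} give
\[
 \limsup_{k\to\infty}\|\bP^{\e_k}h_k\|\le2rM\kappa(t)
\]
for every $t$, so $\bP^{\e_k}h_k\to0$. Thus $(\bP^{\e_k}-\bP^0)f_k\to0$, a contradiction.
\end{proof}

\subsection{Discussion}

To put \eqref{LNSE} in the form \eqref{L}, take $d=n$, $F(\xi)=\{b:b\cdot\xi=0\}$ and $\bA v=(\bI-2\mathbb P)\big((v\cdot\nabla)u\big)$, where $\mathbb P$ is the Leray projection \cite{Shv}. Theorem~\ref{main} thus covers the linearized Navier--Stokes operator in every dimension.

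Lemma~\ref{L:res} also rules out spurious eigenvalues, including any that might escape to infinity. Given $\omega>\mu$ and $\delta>0$, take
\[
 Z=\{z:\re z\ge\omega,\ \dist(z,\sigma^+_\mu(\bL^0))\ge\delta\}.
\]
It follows that for small $\e$ every eigenvalue of $\bL^\e$ with real part at least $\omega$ lies within $\delta$ of $\sigma^+_\mu(\bL^0)$.

The steady state may depend on the viscosity, a case mentioned in \cite{SF}. Let $\bL^\e=-u_\e\cdot\nabla+\bA_\e+\e\Delta$, with $u_\e$ and $\bA_\e$ as in Section~\ref{S:form} and with $\encon$ still invariant. Suppose that $u_\e\to u$ in $C^{n+2}$ and $\|\bA_\e-\bA\|\to0$. The right side of \eqref{w} acquires the term
\[
 \bG_{t-s}\big((u-u_\e)\cdot\nabla+\bA_\e-\bA\big)\bG_{s-t}\,w .
\]
By Lemma~\ref{L:conj}, the real part of its inner product with $w$ is $o(1)\|w\|^2$. So Theorem~\ref{T:dom} holds with $1+o(1)$ in place of $e^{\e C_t}$. The argument of this section then applies, since $\bL^\e$ and its formal adjoint still converge on smooth functions.

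The theorem also holds in $H^m$, by the reduction in \cite{Shv}. Conjugation by $\Lambda=(1-\Delta)^{m/2}$ leaves $\Delta$ and the constraints unchanged, and replaces $\bA$ by $\Lambda\bA\Lambda^{-1}+[\bX,\Lambda]\Lambda^{-1}$. This is an operator of the same class, and the threshold becomes its exponent $\mu_m$.

\section{Appendix}

For completeness we prove the two known inviscid facts used above.

\begin{lemma}\label{L:comm}
The bound \eqref{comm} holds for every smooth vector field $v$.
\end{lemma}

\begin{proof}
Expand $\ba(x,\xi)=\sum_{q\in\Z^n}e^{iq\cdot x}\ba_q(\xi)$, and let $\bA_q$ be the operator with symbol $e^{iq\cdot x}\ba_q(\xi)$. There is a rapidly decreasing sequence $\gamma_q$ such that $|\ba_q(k)|\le\gamma_q$ on $\Z^n$ and $|\xi|\,|\nabla\ba_q(\xi)|\le\gamma_q$ for $|\xi|\ge1$. Consequently
\[
 |k|\,|\ba_q(k+l)-\ba_q(k)|\le4\gamma_q|l|,\qquad k,l\in\Z^n .
\]
Here one uses the first bound if $|k|\le2|l|$, and the second, with the mean value theorem, if $|k|>2|l|$. For $b\in\C^d$, the commutator $[\bA_q,e^{il\cdot x}\p_j]$ maps $b\,e^{ik\cdot x}$ to
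\[
 i\big\{k_j\big(\ba_q(k+l)-\ba_q(k)\big)-q_j\ba_q(k)\big\}\,b\,e^{i(k+l+q)\cdot x}.
\]
By Parseval's identity its norm is at most $\gamma_q(4|l|+|q|)$. Multiply by $|\hat v_j(l)|\le C(1+|l|)^{-n-2}\|v\|_{C^{n+2}}$ and sum over $j$, $l$ and $q$.
\end{proof}

The next statement implies \eqref{vishik}. It is due to Vishik \cite{V96} and Shvydkoy \cite{Shv}, and the proof below is a condensed form of Shvydkoy's. Let $\Psi$ be the class of operators of the form \eqref{A} with symbols as in Section~\ref{S:form}. These are pseudodifferential operators of order zero on the manifold $\torus$ in the usual sense \cite{McL}. We use three classical facts; see \cite[\S18.1]{Hor} for (a) and (b), and \cite{KN,See} for (c).
\begin{enumerate}
\item[(a)] $\Psi$ is an algebra, and the principal symbol is an algebra homomorphism.
\item[(b)] The operator $\bA_t=\bFi_{-t}\bA\bFi_t$ lies in $\Psi$ and has principal symbol $\ba_0\circ\chi_t$.
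\item[(c)] For $\bT\in\Psi$, $\ess{\bT}$ is the supremum of the norm of the principal symbol of $\bT$.
\end{enumerate}

\begin{proposition}\label{P:vishik}
For $t\ge0$, the essential norm of $\bG^0_t$ on $\encon$ equals $\sup_{x,\,\xi\ne0}\|\bB_t(x,\xi)\bp(\xi)\|$.
\end{proposition}

\begin{proof}
By (c), the principal symbol extends continuously to the norm closure $\overline\Psi$, and (a) and (c) remain true there. The map $t\mapsto\bA_t$ is continuous in norm, because its derivative $\bFi_{-t}[\bX,\bA]\bFi_t$ is uniformly bounded by Lemma~\ref{L:comm}. On $L^2$, the operator $\bV_t=\bFi_{-t}\bG^0_t$ solves
\[
 \bV_t'=\bA_t\bV_t,\qquad \bV_0=\bI .
\]
Picard iteration for this equation converges in the Banach algebra $\overline\Psi$, so $\bV_t\in\overline\Psi$. By (a) and (b), the principal symbol of $\bV_t$ solves \eqref{b}, and hence equals $\bB_t$.

The orthogonal projection $\bPi$ onto $\encon$ lies in $\Psi$ and has principal symbol $\bp$. Since $\encon$ is invariant, the essential norm of $\bG^0_t$ on $\encon$ equals that of $\bG^0_t\bPi$ on $L^2$. Since $\bFi_t$ is unitary, this is $\ess{\bV_t\bPi}$. Now apply (c).
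\end{proof}

In particular, $\mu$ depends only on the action of $\bL^0$ on $\encon$. It is therefore unaffected by the modification of $\ba_0$ made in \cite{Shv,SF} to keep amplitudes in $\mathcal F$.

\end{document}
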